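# Plurisubharmonic envelopes of unbounded obstacles: Hölder continuity without deformations, and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Nguyen proved that the largest plurisubharmonic minorant $G$ of an unbounded superharmonic obstacle is continuous, provided the domain has a biholomorphic deformation compatible with the obstacle. We show that on convex, strictly pseudoconvex and finite type domains no deformation is needed if the obstacle is superharmonic across the boundary, and that $G$ is then locally Hölder continuous. For general domains we prove a criterion that contains their theorem and is necessary and sufficient on B-regular domains. Finally, Hölder continuity of $f$ is the exact threshold for continuity of the Green function with poles along $\{f=0\}$ in the ball. This disproves a statement of Lárusson and Sigurdsson whose proof had been withdrawn.

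## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain, $\delta(z)=\operatorname{dist}(z,\partial\Omega)$, and $\mathcal C=\mathrm{PSH}(\Omega)\cap C(\overline\Omega)$. Let $\mathcal N\subset\mathcal C$ consist of the functions that extend as continuous plurisubharmonic (psh) functions near $\overline\Omega$. Write
$$Pg=\sup\{v\in \mathrm{PSH}(\Omega):v\le g\text{ on }\Omega\}.$$
For $\varphi:\overline\Omega\to(-\infty,+\infty]$ put
$$G=P\varphi,\qquad G^c=\sup\{v\in\mathcal C:v\le\varphi\text{ on }\overline\Omega\},\qquad A=\{\varphi=+\infty\}.$$
In all cases below $G$ is upper semicontinuous (usc) and $G^c$ is lower semicontinuous. So the identity $G=G^c$ on $\Omega$ implies that $G$ is continuous. Superharmonic functions are always taken locally integrable, and continuity of $\varphi$ is meant in the extended sense.

A *barrier* at $\xi\in\partial\Omega$ is a function in $\mathcal C$ that vanishes at $\xi$ and is negative elsewhere. The domain is *B-regular* if every boundary point has a barrier. It is *convexifiable* if it is the image of a convex domain under a biholomorphism between neighbourhoods of the closures.

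For a bounded holomorphic $f\not\equiv0$, the function
$$\mathcal G_f=P(-\log|f|)+\log|f|$$
is the Green function with poles along the divisor of $f$ [LS, Proposition 3.2]. It is the largest nonpositive function of the form $v+\log|f|$ with $v$ psh.

### Previous results

Walsh [Wa] treated finite continuous data. For unbounded data, [NW, Ni, DLH] obtain continuity outside exceptional sets under majorant conditions. Wikström [Wi] showed that such conditions do not give approximation by bounded minorants at every point.

Lárusson and Sigurdsson [LS, Theorem 3.9] stated that $\mathcal G_f$ is continuous outside a pluripolar set when $\Omega$ is B-regular and $f$ is continuous on $\overline\Omega$. Their erratum records a gap in the proof. Nguyen [Ng] proved continuity for certain unions of hyperplanes. The strongest results I know are the following two.

**Dao–Nguyen [DN, Theorem 1.4].** Let $\varphi$ be continuous on $\overline\Omega$ and superharmonic in $\Omega$. Let $\Phi_t\to\mathrm{id}$ be biholomorphisms near $\overline\Omega$, with $\Phi_t^{-1}(z)$ real analytic in $t$. Let $S_\Phi$ be the cluster set of $\overline\Omega\cap\Phi_t(\partial\Omega)$ as $t\downarrow0$. Then $G=G^c$ provided:

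- **(D1)** $\limsup(\varphi(x)-\varphi(\Phi_tx))\le0$ as $t\downarrow0$ and $\Omega\ni x\to A\cap\partial\Omega$ with $\Phi_tx\in\overline\Omega\setminus A$;
- **(D2)** $S_\Phi\cap A=\emptyset$, and every point of $S_\Phi$ has a barrier.

The same holds with $\mathcal N$ in place of $\mathcal C$.

**Dao–Nguyen–Tran [DNT].** Let $\varphi=-\log|f|$, with $f$ holomorphic and reduced near $\overline\Omega$. Suppose $\Omega$ is B-regular and has a "sectorial inward deformation" by holomorphic self-maps, as convexifiable domains do. Then $G=G^c$ on $\Omega\setminus A$, so $\mathcal G_f$ is continuous.

### New results

We use the following condition on $\Omega$.

**(R)** There is $\rho\in C(\overline\Omega)$ with $\rho-|z|^2\in\mathrm{PSH}(\Omega)$ and $-C_0\delta^\kappa\le\rho\le0$, for some $C_0>0$ and $0<\kappa\le1$.

It holds for $C^2$ strictly pseudoconvex domains. It also holds for smooth pseudoconvex domains of finite type, by [Ca] and [HK, Theorem 2.1].

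**Theorem 1.** *Suppose that*

(a) *$\Omega$ is convexifiable, or*

(b) *$\Omega$ has Lipschitz boundary and satisfies* (R).

*Let $\varphi=p+H$, where $p$ is superharmonic near $\overline\Omega$ and $H\in C(\overline\Omega)$. Then $G=G^c$ on $\Omega$. If $H$ is Hölder continuous, then $G$ is Hölder continuous on every compact subset of $\Omega$.*

There is no deformation hypothesis and no condition on how $A$ meets the boundary, and $p$ may be discontinuous. Even for $-\log|f|$ on a convex domain, the theorem improves on [DNT]: it needs neither B-regularity nor reducedness, it holds on $A$, and it gives a Hölder estimate.

For general domains we use *inward families*. Such a family consists of open sets $D_t\subset\mathbb C^n$ and holomorphic maps $T_t:D_t\to\Omega$, $0<t<t_0$, such that:

- $\sup_{D_t}|T_t-\mathrm{id}|\to0$ as $t\to0$;
- each compact subset of $\Omega$ lies in $D_t$ for small $t$;
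- for $z\in\Omega$, the curve $t\mapsto T_tz$ extends real analytically to $t=0$.

Let $S\subset\partial\Omega$ be the set of limits of sequences $y_k\in\overline\Omega\cap\partial D_{t_k}$ with $t_k\to0$.

**Theorem 2.** *Let $\varphi:\overline\Omega\to[1,+\infty]$ be continuous and locally integrable in $\Omega$. Let $(D_t,T_t)$ be an inward family such that every point of $S$ has a barrier. Suppose there are $C\ge1$ and relative neighbourhoods $V$ of $A\cap\partial\Omega$ and $W$ of $A\cap S$ in $\overline\Omega$ such that, for small $t$,*
$$G\circ T_t\le C\varphi\quad\text{on }D_t\cap V,\tag{H1}$$
$$G\circ T_t\le CG^c\quad\text{on }D_t\cap W.\tag{H2}$$
*Then $G=G^c$ on $\Omega$. The same holds with $\mathcal N$ in place of $\mathcal C$ throughout.*

*In particular, taking $D_t=\Omega$ and $T_t=\mathrm{id}$: on a B-regular domain, $G=G^c$ if and only if $G/G^c$ is bounded near $A\cap\partial\Omega$.*

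This contains [DN, Theorem 1.4]. Add a constant so that $\varphi\ge1$, and take $D_t=\Phi_t(\Omega)$ and $T_t=\Phi_t^{-1}$. This is an inward family with $S=S_\Phi$ [DN, Lemma 2.4]. Condition (D1) gives (H1) with $C=2$, and (D2) makes (H2) vacuous. Section 4 shows that Theorem 2 also contains the continuity theorem of [DNT].

**Theorem 3.**

(a) *Suppose $\Omega$ satisfies* (R), *and $f\not\equiv0$ is holomorphic in $\Omega$ and Hölder continuous on $\overline\Omega$. Then $\mathcal G_f:\Omega\to[-\infty,0]$ is continuous, and it is locally Hölder continuous where $f\ne0$.*

(b) *Let $\omega$ be a concave modulus of continuity that is not $O(t^\sigma)$ at $0$ for any $\sigma>0$, and let $\eta>0$. On the unit ball $\mathbb B\subset\mathbb C^2$ there is a holomorphic $f\not\equiv0$ with $|f(z)-f(w)|\le\omega(|z-w|)$ such that $\mathcal G_f$ is discontinuous at every point outside a set of volume less than $\eta$.*

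(c) *There is a bounded B-regular domain in $\mathbb C^3$ on which the Green function with poles along the hyperplane $\{z_3=0\}$ is discontinuous.*

Part (b) disproves the statement of [LS], since pluripolar sets have volume zero. It also shows that in Theorem 1 it is not enough for $\varphi$ to be continuous on $\overline\Omega$ and superharmonic in $\Omega$, even on the ball. Part (c) shows that B-regularity alone is not enough, even for $\varphi=-\log|z_3|$. I do not know whether (R) can be weakened to B-regularity for Lipschitz domains.

## 2. Tools

Write $\operatorname{av}_B g$ for the volume mean of $g$ over a ball $B$.

**Envelopes.** Let $g$ be bounded below and locally integrable. Suppose it is either usc (with $+\infty$ allowed) or superharmonic plus continuous. By the submean inequality, the competitors for $Pg$ are locally uniformly bounded above. Hence the regularization $(Pg)^*$ is psh and equals $Pg$ almost everywhere. Taking means over shrinking balls gives $(Pg)^*\le g$. So $Pg$ is itself psh and locally bounded, and
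$$Pg(x)\le \operatorname{av}_{B(x,r)}g\qquad(0<r\le\delta(x)).\tag{1}$$

**Gluing.** Let $O\subset\Omega$ be open and let $Z\subset O$ be closed in $\Omega$. Suppose $w$ is psh on $O$, with $w\le g$ on $O$ and $w\le Pg$ on $O\setminus Z$. Then $w\le Pg$ on $O$. Indeed, $\max(w,Pg)$, extended by $Pg$, is a competitor.

**Slit discs.** For $R>1$ there is a probability measure $m_R$ on $[1,R]$ such that
$$u(0)\le\int u\,dm_R+2MR^{-1/2}\tag{2}$$
whenever $u$ is subharmonic near $\{|\zeta|\le R\}$ and $0\le u\le M$ on that disc. To see this, take harmonic measure at $0$ for $\{|\zeta|<R\}\setminus[1,R)$. By the classical formula, it gives the circle mass $\frac4\pi\arctan R^{-1/2}$. Let $m_R$ be its normalized restriction to the slit.

Rescaling and letting $R\to\infty$ also gives $u(0)=\limsup_{t\downarrow0}u(t)$ for bounded subharmonic $u$ near $0$.

**Weak Harnack inequality.** Put $\varphi_r(y)=\inf_{B(y,r)}\varphi$. Since the ball is open, $\varphi_r$ is usc.

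**Lemma 4.** *Let $K\ge1$, $L=K+3$ and $\lambda=(K+2)^{-2n}$. Suppose $\varphi=p+H$ on $B(y,Lr)$, where $p$ is superharmonic and bounded below and $|H-H(y)|\le\varepsilon$. If $|x-y|\le Kr$, then*
$$\lambda \operatorname{av}_{B(x,r)}\varphi+(1-\lambda)\varphi_{Lr}(y)\le\varphi_r(y)+2\varepsilon .$$

*Proof.* It suffices to treat $H=0$ and $\varepsilon=0$. Then $u=\varphi-\varphi_{Lr}(y)$ is nonnegative and superharmonic. For $z\in B(y,r)$ we have
$$B(x,r)\subset B(z,(K+2)r)\Subset B(y,Lr).$$
Hence $u(z)\ge \operatorname{av}_{B(z,(K+2)r)}u\ge\lambda \operatorname{av}_{B(x,r)}u$. Take the infimum over $z$. ∎

## 3. Proof of Theorem 1

Changing $H$ by at most $\varepsilon$ changes $G$ and $G^c$ by at most $\varepsilon$. So we may assume that $H$ is $\sigma$-Hölder on $\mathbb C^n$, with $0<\sigma\le1$. After adding a constant, $\varphi$ is nonnegative and integrable on a neighbourhood of $\overline\Omega$. Thus, for small $r$,
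$$0\le\varphi_r\le Cr^{-2n}\ \text{ near }\overline\Omega,\qquad 0\le G\le C\delta^{-2n}\ \text{ on }\Omega.\tag{3}$$

The main step is the following estimate. Its proof adapts the familiar iteration that derives Hölder continuity from a Harnack inequality.

**Proposition 5.** *For each compact $E\subset\Omega$ there are $\alpha,C>0$ such that $G\le P\varphi_r+Cr^\alpha$ on $E$ for all small $r$.*

Below, $C$ and $c$ denote positive constants independent of $r$, $t$ and the points involved.

We use one elementary observation. Suppose $0\le e\le C$ on $[r,r^{1/2}]$ and
$$e(t)\le(1-\lambda)e(Lt)+Cr^c\qquad(r\le t\le r^{1/2}/L).\tag{4}$$
Iterating $k=\lfloor\log(1/r)/(2\log L)\rfloor$ times gives
$$e(r)\le C(1-\lambda)^k+C\lambda^{-1}r^c\le Cr^\alpha$$
for some $\alpha>0$.

### 3.1. Proposition 5 in case (a)

There is $K\ge1$, depending on $E$, with the following property.

$(*)$ For small $t>0$ and $z,z'\in E$ with $|z-z'|\le t$, there is a map $T$, holomorphic near $\overline\Omega$, such that $Tz=z'$ and
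$$B(Ty,t)\subset\Omega,\qquad |Ty-y|\le Kt\qquad(y\in\overline\Omega).$$

If $\Omega$ is convex, take $Ty=y+(2t/a)(z-y)+z'-z$, where $a=\operatorname{dist}(E,\partial\Omega)$. The convexifiable case follows by conjugation, because the convexifying map is bi-Lipschitz between the closures.

Fix $z\in E$ and take $z'=z$. By (1) and Lemma 4, the psh function
$$\lambda\, G\circ T+(1-\lambda)P\varphi_{Lt}-Ct^\sigma$$
is at most $\varphi_t$, hence at most $P\varphi_t$. Evaluating at $z$ gives (4) for $e(t)=G(z)-P\varphi_t(z)$. ∎

### 3.2. Proposition 5 in case (b)

Here we use local translations. The next lemma compares a local minorant with the global envelope.

**Lemma 6.** *Assume* (R). *Let $g$ be usc on $\Omega$ with $0\le g\le M$. Let $x\in\Omega$, $a,\eta>0$ and $M_1\ge0$. Suppose $u$ is psh on $\Omega\cap B(x,a)$, $u\le g$, and $u\le M_1$ wherever $\rho\le-\eta$. Then for every integer $k\ge1$,*
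$$u(x)\le Pg(x)+\frac{M_1|\rho(x)|}{\eta}+M\Big(\frac{16k^2\eta}{a^2}\Big)^k .$$

*Proof.* Put $u'=u+M_1\rho/\eta$ and $b=a/(4k)$. For $0<s\le a$ let
$$\mu(s)=\sup_{\Omega\cap B(x,s)}(u'-Pg)^+\le M.$$
Let $s+2b\le a$ and $z\in\Omega\cap B(x,s)$. The function
$$w=u'+\mu(s+2b)\,b^{-2}\big(\rho-|\cdot-z|^2\big)$$
is psh on $\Omega\cap B(z,2b)$. It is at most $g$, and it is at most $Pg$ outside $\overline B(z,b)$. Gluing gives $w(z)\le Pg(z)$, that is,
$$u'(z)-Pg(z)\le\mu(s+2b)\,b^{-2}|\rho(z)|.$$
If $\rho(z)\le-\eta$, then $u'(z)\le0\le Pg(z)$. Therefore $\mu(s)\le\eta b^{-2}\mu(s+2b)$. Applying this $k$ times gives $\mu(a/2)\le(\eta b^{-2})^kM$. ∎

Since $\partial\Omega$ is Lipschitz, there are $a>0$ and $K\ge1$ with the following property. For each $x\in\Omega$ with $\delta(x)<a$ there is a vector $\nu$ with $|\nu|\le K$ and
$$B(y+s\nu,s)\subset\Omega\qquad(y\in\Omega\cap B(x,a),\ 0<s<a).$$
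Take $L$ and $\lambda$ from Lemma 4. Fix a small $r$ and set
$$R=r^{-1/4},\qquad d=r^{1/(32n)},\qquad d_1=d^{\kappa/(4n+2)}.$$
For $r\le t\le r^{1/2}$ define
$$g_t=\int\varphi_{ts}\,dm_R(s),\qquad F_t=Pg_t .$$
The radii satisfy $r\le ts\le r^{1/4}$, and $2Kr^{1/4}\le d\le d_1$ for small $r$. By Fatou's lemma $g_t$ is usc. Also $0\le g_t\le\varphi_r$, so $0\le F_t\le P\varphi_r\le G$.

We claim that, for $r\le t\le r^{1/2}/L$,
$$\lambda G+(1-\lambda)F_{Lt}\le F_t+Cr^c\qquad\text{on }\{z\in\Omega:\delta(z)>d\}.\tag{5}$$
This is (4) for $e(t)=G(z)-F_t(z)$, $z\in E$. Since $F_r\le P\varphi_r$, it proves the proposition.

*Step 1: the shell $d<\delta<2d$.* Fix $x$ in the shell, with its vector $\nu$. On $\Omega\cap B(x,a)$ consider the psh function
$$u(y)=\lambda\int G(y+ts\nu)\,dm_R(s)+(1-\lambda)F_{Lt}(y)-C_1r^{\sigma/4}.$$
For a suitable constant $C_1$, (1) and Lemma 4 give
$$\lambda G(y+ts\nu)+(1-\lambda)\varphi_{Lts}(y)\le\varphi_{ts}(y)+C_1r^{\sigma/4}.\tag{6}$$
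Integrating in $s$ shows that $u\le g_t\le Cr^{-2n}$.

Put $\eta=C_0d_1^\kappa$. If $\rho(y)\le-\eta$, then $\delta(y)\ge d_1$ and $\delta(y+ts\nu)\ge d_1/2$. By (3), $u(y)\le Cd_1^{-2n}$ at such points.

Choose $k$, depending only on $n$ and $\kappa$, with $d_1^{\kappa k}\le r^{2n+1}$. Lemma 6 gives
$$u(x)-F_t(x)\le Cd_1^{-2n-\kappa}d^\kappa+Cr^{-2n}d_1^{\kappa k}\le Cd^{\kappa/2}+Cr.$$

On $|\zeta|\le R$, the subharmonic function $G(x+t\zeta\nu)$ lies between $0$ and $Cd^{-2n}=Cr^{-1/16}$. So (2) gives
$$G(x)\le\int G(x+ts\nu)\,dm_R(s)+Cr^{1/16}.$$
The last two estimates prove (5) on the shell.

*Step 2: the interior.* On $\{\delta>d\}$ we have $B(y,ts)\subset\Omega$, so (6) holds there with $\nu=0$. Hence, for suitable $C$ and $c$, the psh function
$$\lambda G+(1-\lambda)F_{Lt}-Cr^c$$
is at most $g_t$ on $\{\delta>d\}$ and at most $F_t$ on the shell. Gluing with $Z=\{\delta\ge2d\}$ proves (5). ∎

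### 3.3. End of the proof

Let $g$ be the convolution of $\varphi_{r/2}$ with a standard mollifier supported in $B(0,r/2)$. Then $\varphi_r\le g\le\varphi$. By (3), the $C^2$ norm of $g$ on a fixed neighbourhood of $\overline\Omega$ is at most $M=Cr^{-2n-2}$.

Put $\kappa=1$ in case (a). We claim that
$$Pg\le G^c\ \text{ on }\Omega,\qquad |Pg(z)-Pg(z')|\le CM|z-z'|^\kappa\quad(z,z'\in E).\tag{7}$$

In case (a), the maps in $(*)$ satisfy $Pg\circ T-CMt\le g$ on $\overline\Omega$. Taking $t=|z-z'|$ gives the second assertion. As $E$ is arbitrary, $Pg$ is continuous in $\Omega$, so $Pg\circ T\in\mathcal C$. Taking $z'=z$ and letting $t\to0$ gives the first assertion.

In case (b) we use Walsh's translation argument [Wa]. The function $g+CM\rho$ is psh, so $g+CM\rho\le Pg\le g$. For small $h$ and a large constant $C'$, the function $Pg(\cdot+h)-C'M|h|^\kappa$ is therefore at most $g$ on $\{\delta>|h|\}$, and at most $Pg$ where $|h|<\delta<2|h|$. Gluing gives the second assertion. It follows that $Pg\in\mathcal C$, with boundary values $g$, which gives the first.

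By Proposition 5, $Pg\le G\le Pg+Cr^\alpha$ on $E$. With (7), this yields on $E$
$$G\le G^c+Cr^\alpha,\qquad |G(z)-G(z')|\le Cr^\alpha+Cr^{-2n-2}|z-z'|^\kappa .$$
Let $r\to0$ in the first inequality, and take $r=|z-z'|^{\kappa/(2n+2+\alpha)}$ in the second. Theorem 1 follows. ∎

**Remark (boundary approximation).** Let $\varphi$ be continuous on $\overline\Omega$ and superharmonic in $\Omega$, and let $f_j\in C(\partial\Omega)$ increase to $\varphi$. As in [DN], $G=G^c$ implies that the Perron–Bremermann envelopes $\mathrm{PB}_{f_j}$ increase to $G$ locally uniformly.

Indeed, $\mathrm{PB}_{f_j}\le G$ by the maximum principle. On a given compact set, a finite maximum $v$ of minorants in $\mathcal C$ exceeds $G-\varepsilon$. By compactness, $v-\varepsilon\le f_j$ on $\partial\Omega$ for large $j$. So this further conclusion of [DN, Theorem 1.4] also holds under Theorem 1 or 2.

**Example.** On the ball in $\mathbb C^2$, Theorem 1 applies to $\varphi=-\log|z_2(z_1+z_2-1)|$, but no deformation satisfies both (D1) and (D2). By [DN, Lemma 2.3], (D1) forces $\Phi_t$ to map an open piece of each of the two pole lines into that line, for small $t$. By the identity theorem $\Phi_t$ fixes their intersection $(1,0)$, which therefore lies in $S_\Phi\cap A$.

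## 4. Proof of Theorem 2

We follow the cut-and-glue scheme of [DN]. The new step is to apply it to a convex combination of $G\circ T_t$ and a bounded minorant, which absorbs the constant $C$.

Let $\mathcal K$ be $\mathcal C$ or $\mathcal N$. Let $\theta\in\mathcal K$ be a barrier at $\xi\in S$, and let $c<\varphi(\xi)$. Then $c+M\theta\le\varphi$ on $\overline\Omega$ for large $M$. Hence
$$G^c(y)\to\varphi(\xi)\quad\text{as }\overline\Omega\ni y\to\xi\in S.\tag{8}$$

Fix $z_0\in\Omega$, $\varepsilon>0$, and $v\in\mathcal K$ with $v\le\varphi$. Put $\lambda=1/(2C)$ and
$$w_t=\lambda\,G\circ T_t+(1-\lambda)v\qquad\text{on }D_t\cap\overline\Omega .$$

*Step 1: $w_t<\varphi+\varepsilon$ for all small $t$.* Otherwise there are $t_k\to0$ and $y_k\to\xi\in\overline\Omega$ with $w_{t_k}(y_k)\ge\varphi(y_k)+\varepsilon$. Then each $\varphi(y_k)$ is finite, and $T_{t_k}y_k\to\xi$. Each possible case gives a contradiction.

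- If $\xi\notin A$, then $G\le\varphi$ gives $\limsup w_{t_k}(y_k)\le\varphi(\xi)=\lim\varphi(y_k)$.
- If $\xi\in A\cap\Omega$, then $w_{t_k}(y_k)$ is bounded, while $\varphi(y_k)\to\infty$.
- If $\xi\in A\cap\partial\Omega$, then (H1) gives $w_{t_k}(y_k)\le\frac12\varphi(y_k)+\max|v|$, while $\varphi(y_k)\to\infty$.

*Step 2: there is a relatively open $W'\supset S$ in $\overline\Omega$ such that $w_t<G^c+\varepsilon$ on $D_t\cap W'$ for all small $t$.* Otherwise there are $t_k\to0$ and $y_k\to\xi\in S$ with $w_{t_k}(y_k)\ge G^c(y_k)+\varepsilon$. By (8), $G^c(y_k)\to\varphi(\xi)$. We get a contradiction as in the first or third case above, using (H2) in place of (H1). We may assume $z_0\notin W'$.

*Step 3: gluing.* Complexify the curve $t\mapsto T_tz_0$. The remark after (2) gives $\limsup_{t\downarrow0}G(T_tz_0)=G(z_0)$. By the definition of $S$, we can therefore fix a small $t$ for which Steps 1 and 2 hold and
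$$z_0\in D_t,\qquad G(T_tz_0)>G(z_0)-\varepsilon,\qquad \overline\Omega\cap\partial D_t\subset W'.$$
The set $(\overline\Omega\setminus W')\cap D_t$ is then compact and contains $z_0$. Choose an open $Q\Subset D_t$ containing it. The compact set $\Gamma=\overline\Omega\cap\partial Q$ lies in $D_t\cap W'$.

Since $w_t$ is usc, Step 2 and a finite covering give $b\in\mathcal K$ with $b\le\varphi$ on $\overline\Omega$ and $w_t<b+\varepsilon$ on $\Gamma$.

Approximate $G\circ T_t$ near $\overline Q$ by a decreasing sequence of smooth psh functions. Let $\tilde w\ge w_t$ be obtained by substituting one of them for $G\circ T_t$ in $w_t$. By compactness, a sufficiently late term satisfies
$$\tilde w<\varphi+\varepsilon\ \text{ on }\overline Q\cap\overline\Omega,\qquad \tilde w<b+\varepsilon\ \text{ on }\Gamma .$$

Consider the function equal to $\max(\tilde w-\varepsilon,b)$ on $Q$ and to $b$ elsewhere. It is at most $\varphi$ on $\overline\Omega$, and it belongs to $\mathcal K$. For $\mathcal K=\mathcal N$, note that the strict inequality on $\Gamma$ persists on the part of $\partial Q$ near $\overline\Omega$. Evaluating at $z_0$ gives
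$$G^c(z_0)\ge\lambda G(z_0)+(1-\lambda)v(z_0)-2\varepsilon .$$
Let $\varepsilon\to0$ and take the supremum over $v$. We get $G^c(z_0)\ge\lambda G(z_0)+(1-\lambda)G^c(z_0)$. Since $G^c(z_0)\le G(z_0)<\infty$, it follows that $G^c(z_0)=G(z_0)$. ∎

### Checking the hypotheses

Assume (R) and $\varphi\ge0$. If $0\le c\le\varphi$ on $\overline\Omega\cap B(x,b)$, then $c\,(1+b^{-2}(\rho-|\cdot-x|^2))$ is a minorant of $\varphi$ in $\mathcal C$. Hence
$$G^c(x)\ge c\,\big(1-C_0\delta(x)^\kappa b^{-2}\big).\tag{9}$$

**Corollary 7.** *Let $\varphi:\overline\Omega\to[1,+\infty]$ be continuous.*

(i) *Suppose $\varphi=p+H$ as in Theorem 1. Then* (H1) *holds for every inward family that satisfies $|T_ty-y|\le K\delta(T_ty)$ on $D_t\cap V$, for some $K\ge1$.*

(ii) *Suppose $e^{-\varphi}$ is Hölder continuous and $e^{a\varphi}\in L^1(\Omega)$ for some $a>0$. If $\Omega$ satisfies* (R), *then $G=G^c$ on $\Omega$.*

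*Proof.* (i) Extend $H$ to a bounded continuous function on $\mathbb C^n$. Put $x=T_ty$; the case $x=y$ is trivial. Otherwise apply (1) and Lemma 4 with $r=|x-y|/K$. This gives $\lambda G(x)\le\varphi(y)+C\le C'\varphi(y)$.

(ii) By (1) and Jensen's inequality, $e^{aG(x)}\le C\delta(x)^{-2n}$. Put $b^2=2C_0\delta(x)^\kappa$, and let $\sigma$ be the Hölder exponent of $e^{-\varphi}$. For $y\in\overline\Omega\cap B(x,b)$,
$$e^{-\varphi(y)}\le e^{-G(x)}+Cb^\sigma\le Ce^{-c'G(x)}$$
for some $c'>0$. So $G(x)\le C'\varphi(y)$ for these $y$, and (9) gives $G(x)\le2C'G^c(x)$. Finally, $\rho-|\cdot-\xi|^2$ is a barrier at each $\xi\in\partial\Omega$, so Theorem 2 applies. ∎

Part (ii) needs neither a Lipschitz boundary nor superharmonicity.

Part (i) covers the deformations of [DNT]. These are maps $T_t$, jointly holomorphic near $\overline\Omega\times\{0\}$, with $T_0=\mathrm{id}$. For small $t>0$ they satisfy $T_t(\Omega)\subset\Omega$, and $\delta(T_ty)\ge ct$ for $y\in\overline\Omega$ near $A\cap\partial\Omega$. Restrict them to a smaller neighbourhood of $\overline\Omega$ and put $D_t=T_t^{-1}(\Omega)$. Then $S\cap A=\emptyset$, and (i) gives (H1). So on a B-regular domain $G=G^c$ on all of $\Omega$, including $A$. The reducedness and "finite-order escape" assumptions of [DNT] are not needed.

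## 5. Proof of Theorem 3

### 5.1. Part (a)

Multiplying $f$ by a nonzero constant does not change $\mathcal G_f$. So assume $|f|\le1/e$ and $|f(x)-f(y)|\le|x-y|^\sigma$. Put $\varphi=-\log|f|$.

Let $0<\varepsilon\le\frac12$ and $s(z)=\varepsilon|f(z)|$. If $f(z)\ne0$, then
$$|\varphi(y)-\varphi(z)|\le2\varepsilon\qquad\text{for }y\in\overline\Omega,\ |y-z|\le s(z)^{1/\sigma}.\tag{10}$$
Fix an integer $N\ge1/\sigma$ such that $2C_0s^{N\kappa-2/\sigma}\le s$ for all $0<s\le\frac12$. Apply (9) with $b=s(z)^{1/\sigma}$ and $c=\varphi(z)-2\varepsilon\in[0,1/|f(z)|]$. This gives
$$G(z)\ge\varphi(z)-3\varepsilon\qquad\text{whenever }0<\delta(z)\le2s(z)^N.\tag{11}$$

For $|h|\le\varepsilon^N$, the function
$$w(z)=G\big(z+f(z)^Nh\big)-5\varepsilon$$
is psh on $O=\{z\in\Omega:\delta>s^N\}$. By (10), $w\le\varphi-3\varepsilon$. By (11), $w\le G$ outside $Z=\{z\in\Omega:\delta\ge2s^N\}$. Gluing gives $w\le G$ on $O$.

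Any compact subset of $\Omega\setminus\{f=0\}$ lies in $O$ for small $\varepsilon$. For $z$ in such a set and $z'$ close to $z$, we conclude that
$$G(z')\le G(z)+5\,|z'-z|^{1/N}/|f(z)|.$$
So $\mathcal G_f$ is locally Hölder continuous where $f\ne0$. It tends to $-\infty$ at the zeros of $f$, because $G$ is locally bounded. ∎

### 5.2. A building block

We construct factors whose zeros lower the Green function by a fixed amount at a prescribed point, while costing little in $L^1$.

Let $dV$ be normalized volume on $\mathbb B\subset\mathbb C^2$. Fix $0<r_0<1$, put $\beta=16/(1-r_0^2)$, and let
$$f_0(z)=\frac{(1-z_1)^2}{4}\exp\Big(-\frac{256\beta}{1-z_1}\Big).$$
This function is Lipschitz on $\overline{\mathbb B}$, satisfies $|f_0|\le1$, and vanishes only at $(1,0)$.

**Lemma 8.** *Let $|a|<r_0$ and $0<\varepsilon<1$. For every sufficiently small $\ell>0$ there are a function $q$ holomorphic near $\overline{\mathbb B}$ and a psh function $\psi\le0$ on $\mathbb B$ such that:*

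1. *$|f_0q|\le e^{-1/(4\ell)}\le\varepsilon$, $\ |q(0)|\le\varepsilon$, and $\|q\|_{C^1(\overline{\mathbb B})}\le e^{4/(\varepsilon\ell)}$;*
2. *$\log|1+q|+\varepsilon\psi\le\varepsilon$, and $\int\psi\,dV\ge-C(r_0)$;*
3. *$\mathcal G_f(a)\le-1/60$ for every bounded holomorphic $f\not\equiv0$ divisible by $1+q$.*

*Proof.* Put
$$N=\lceil e^{3/(\varepsilon\ell)}\rceil,\qquad h(\xi)=\frac1{1+\ell-\xi}-\frac1{2\ell},\qquad Q(\xi)=\xi^Ne^{h(\xi)}.$$
For $|\xi|\le1$ we have $|1+\ell-\xi|\ge\max(\ell,|1-\xi|)$. Consequently, on the closed unit disc:

- $\operatorname{Re}h\le1/(2\ell)$ everywhere;
- $\operatorname{Re}h\le-1/(4\ell)$ if $|1-\xi|\ge4\ell$;
- $\operatorname{Re}h\ge1/(4\ell)$ if $|1-\xi|\le\ell/4$.

The mean over $|\tau|=1$ of $\frac1{2\pi}\int_0^{2\pi}\log|1+\tau Q(e^{i\theta})|\,d\theta$ equals
$$\frac1{2\pi}\int_0^{2\pi}\log^+|Q(e^{i\theta})|\,d\theta\ge\frac1{2\pi}\cdot\frac\ell2\cdot\frac1{4\ell}>\frac1{60}.$$
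Fix $\tau$ for which the integral is at least $1/60$. Let $B_\tau$ be the finite Blaschke product with the same zeros as $1+\tau Q$ in the unit disc. Since $Q(0)=0$, Jensen's formula gives $\log|B_\tau(0)|\le-1/60$.

Put $s=8\beta\ell<1$ and $\zeta=(1-s,\sqrt{2s-s^2})\in\partial\mathbb B$. Let $\Psi=(\Psi_1,\Psi_2)$ be an automorphism of $\mathbb B$ with $\Psi(a)=0$ and $\Psi(\zeta)=(1,0)$. The derivatives of $\Psi$ and $\Psi^{-1}$ are bounded in terms of $r_0$. Define
$$q=\tau\,Q\circ\Psi_1,\qquad\psi=\log|\Psi_2|.$$

*Proof of 1.* Outside $U=\{z\in\overline{\mathbb B}:|1-\Psi_1(z)|<4\ell\}$ we have $|q|\le e^{-1/(4\ell)}$. The identity [Ru, Theorem 2.2.2]
$$1-\Psi_1(z)=\frac{(1-|a|^2)(1-\langle z,\zeta\rangle)}{(1-\langle z,a\rangle)(1-\langle a,\zeta\rangle)}$$
shows that $|1-\langle z,\zeta\rangle|\le\beta\ell=s/8$ on $U$. In particular $0\notin U$, which gives the bound on $q(0)$.

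For $z\in U$ we get $|z-\zeta|^2\le s/4$. Hence $|z_2|\ge\sqrt s/2$, and
$$\operatorname{Re}(1-z_1)\ge|z_2|^2/2\ge s/8.$$
The triangle inequality for $|1-\langle\cdot,\cdot\rangle|^{1/2}$ [Ru, Proposition 5.1.2] gives $|1-z_1|\le2s$. Therefore
$$\operatorname{Re}\frac1{1-z_1}\ge\frac1{32s}=\frac1{256\beta\ell},$$
so $|f_0|\le e^{-1/\ell}$ on $U$. As $|q|\le e^{1/(2\ell)}$, this proves the bound on $f_0q$. The $C^1$ bound follows from $|Q'|\le(N+\ell^{-2})e^{1/(2\ell)}$.

*Proof of 2.* The pointwise inequality is clear where $|q|\le e^{-1/(4\ell)}$. Elsewhere $|\Psi_1|^N\ge e^{-1/\ell}$, so for small $\ell$
$$|\Psi_2|^2\le1-|\Psi_1|^2\le\frac2{N\ell}\le e^{-2/(\varepsilon\ell)}.$$
At these points $\varepsilon\psi\le-1/\ell$, while $\log|1+q|\le1/\ell$. The integral bound follows by changing variables.

*Proof of 3.* The function $\xi\mapsto\mathcal G_f(\Psi^{-1}(\xi,0))$ is nonpositive, and it is subharmonic or identically $-\infty$. Locally it is at most $\log|1+\tau Q|+O(1)$. By the maximum principle it is at most $\log|B_\tau|$. Evaluate at $\xi=0$. ∎

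### 5.3. Part (b)

Let $(a_k)_{k\ge1}$ be dense in $B(0,r_0)$. Let $0<\varepsilon<\frac12$ and $\varepsilon_k=2^{-k}\varepsilon$. We choose $\ell_k$ inductively, take $q_k$ and $\psi_k$ from Lemma 8 for $(a_k,\varepsilon_k,\ell_k)$, and put $f_k=f_0\prod_{j\le k}(1+q_j)$.

At stage $k$, write $\ell=\ell_k$ and $t=e^{-6/(\varepsilon_k\ell)}$. For small $\ell$, property 1 shows that
$$\Delta_k=f_k-f_{k-1}=f_0q_k\prod_{j<k}(1+q_j)$$
has supremum at most $\frac12e^{-1/(8\ell)}\le2^{-k}$ and Lipschitz constant at most $e^{5/(\varepsilon_k\ell)}$. Since $\omega$ is nondecreasing and concave,
$$|\Delta_k(z)-\Delta_k(w)|\le e^{-1/(8\ell)}\min\Big(1,\frac{|z-w|}t\Big)\le\frac{t^{\varepsilon_k/48}}{\omega(t)}\,\omega(|z-w|).$$
By the hypothesis on $\omega$, there are arbitrarily small $\ell$ with $t^{\varepsilon_k/48}/\omega(t)\le2^{-k}$. Take $\ell_k$ to be one of them.

Then $f=\lim f_k$ has modulus of continuity at most $C\omega$. Dividing by $C$ does not change $\mathcal G_f$, so it suffices to study this $f$.

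By property 1, the product $\Pi=\prod_k(1+q_k)=f/f_0$ converges absolutely and locally uniformly in $\mathbb B$, and $|\Pi(0)|\ge1-\varepsilon$. Property 3 gives $\mathcal G_f(a_k)\le-1/60$ for all $k$. Hence $\mathcal G_f$ is discontinuous at every point of $B(0,r_0)$ where it exceeds $-1/60$.

Now put
$$u=\log|\Pi|+\sum_k\varepsilon_k\psi_k-\varepsilon .$$
By property 2, the series defines a psh function and $u\le0$. Since $\log|f_0|$ is pluriharmonic, $u$ is $\log|f|$ plus a psh function. So $u\le\mathcal G_f\le0$. The submean inequality for $\log|\Pi|$ gives
$$\int u\,dV\ge\log(1-\varepsilon)-C(r_0)\varepsilon-\varepsilon\ge-C'(r_0)\varepsilon .\tag{12}$$
Thus $\{\mathcal G_f\le-1/60\}$ has normalized volume at most $60C'(r_0)\varepsilon$. Choose $r_0$ close to $1$, and then $\varepsilon$ small. ∎

### 5.4. Part (c)

Keep this notation. On the closed unit ball of $\mathbb C^3=\mathbb C^2\times\mathbb C$ define
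$$\tilde f(z,w)=f(z)+\varepsilon f_0(z)w,\qquad\Phi(z,w)=(z,\tilde f(z,w)).$$
The map $\Phi$ is continuous. It is injective because $f_0$ vanishes only at $z=(1,0)$, where $w=0$. So $\Phi$ maps the open ball biholomorphically onto a domain $\Omega$ and is a homeomorphism of the closures. Barriers transfer, so $\Omega$ is B-regular. The Green function of $\{z_3=0\}$ on $\Omega$ pulls back to $\mathcal G_{\tilde f}$ on the ball.

The function
$$\tilde u=\log|\Pi(z)+\varepsilon w|+\sum_k\varepsilon_k\psi_k(z)-2\varepsilon$$
satisfies $e^{\tilde u+\varepsilon}\le e^u+\varepsilon\le1+\varepsilon$. So $\tilde u\le0$, and therefore $\tilde u\le\mathcal G_{\tilde f}$. Restricting to $w=0$ gives
$$u-\varepsilon\le\mathcal G_{\tilde f}(\cdot,0)\le\mathcal G_f .$$
Hence $\mathcal G_{\tilde f}(a_k,0)\le-1/60$ for all $k$. It follows that $\mathcal G_{\tilde f}$ is discontinuous at each $(z,0)$ with $|z|<r_0$ and $u(z)>\varepsilon-1/60$. By (12), such points exist when $\varepsilon$ is small. ∎
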